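\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A short proof of binomial, Poisson, and normal left-tail domination
for sums of nonnegative random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
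Let $S_n$ be a sum of $n$ nonnegative random variables (r.v.'s) whose
conditional means are bounded from below and whose conditional second moments
are bounded from above. Pinelis showed that $\E f(S_n)\le\E f(\eta)$ for wide
classes of nonincreasing functions $f$, where $\eta$ is a sum of two-point
r.v.'s or a suitably scaled binomial, Poisson, or normal r.v. His proof of the
binomial and Poisson bounds rests on polynomial inequalities in four variables,
verified by computer. We give a short proof of the entire theorem, in which that
verification is replaced by completing squares. The argument also extends the
Poisson bound to the larger class of functions for which the normal bound was
known.
\end{abstract}

\noindent\emph{AMS subject classifications:} primary 60E15; secondary 60G42, 60G48.

\noindent\emph{Keywords:} probability inequalities, left tails, generalized
moments, submartingales, Schur concavity.

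\tableofcontents

\section{Introduction}\label{intro}

Let $X_1,\dots,X_n$ be nonnegative r.v.'s, and put
\[
 S_n:=X_1+\dots+X_n .
\]
Suppose for the moment that the $X_i$'s are independent, with
$m:=\sum_i\E X_i>0$ and $s:=\sum_i\E X_i^2<\infty$. Within the exponential
method of Bernstein, Bennett \cite{bennett}, and Hoeffding \cite{hoeff},
the left tail of $S_n$ was treated by Pinelis and Utev \cite{pin-utev},
who proved that
\begin{equation}\label{eq:PU}
 \E e^{hS_n}\le\E\exp\{h\tfrac sm\Pi_{m^2/s}\}\le\E\exp\{h(m+Z\sqrt s\,)\}
 \quad\text{for }h\le0 .
\end{equation}
Throughout, $\Pi_\lambda$ is a Poisson r.v.\ with mean $\lambda$, and $Z$ is
standard normal. The resulting normal-type tail bound was found again by
Maurer \cite{maurer}.

Sharper tail bounds result when exponentials are replaced by truncated powers,
as in the work of Eaton \cite{eaton}, Pinelis \cite{pin98}, and Bentkus
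\cite{bentkus}. In this vein, Pinelis \cite{left} extended \eqref{eq:PU} to
large classes of multiply monotone functions, allowed martingale-type
dependence, and added an exact binomial bound for fixed $n$.

The hard step in \cite{left} is to show that a certain expectation increases
when the moments of two summands are moved toward each other. This is reduced
there to the nonnegativity of four polynomials in four variables, which is then
checked in three ways: by quantifier elimination in Mathematica; by Redlog,
after further reductions; and by calculus and large resultants, in sixteen
subcases. All three checks use a computer, and we know of no other proof.

Here that step is done by hand. The derivative in question, taken for the test
function $z\mapsto(w-z)_+^3$, is three times the integral over $u\in(0,w)$ of
the same derivative taken for $z\mapsto(u-z)_+^2$. The latter can be negative,
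but only on one interval. Completing squares shows that the loss on that
interval is at most the mirror image of a gain on an earlier one.

The other steps become shorter as well. All the moments are averaged along a
single line segment, which removes an induction on $n$. The normal bound is
obtained as a limit of the Poisson one, so that no calculation with the normal
density is needed.

\section{Summary and discussion}\label{results}

The setting is that of \cite{left}. Independence is no longer assumed.

\begin{definition}\label{def:cond}
Let $\m=(m_1,\dots,m_n)$ and $\s=(s_1,\dots,s_n)$ belong to $[0,\infty)^n$.
The \emph{$(\m,\s)$-condition} on $X_1,\dots,X_n$ means that there is a
filtration $(\A_i)_{i=0}^n$ to which the $X_i$'s are adapted and for which
\[
 \E(X_i|\A_{i-1})\ge m_i,\qquad \E(X_i^2|\A_{i-1})\le s_i\qquad(i=1,\dots,n).
\]
For numbers $m,s>0$, the \emph{$(m,s)$-condition} means that the
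$(\m,\s)$-condition holds for some $\m,\s$ with $\sum_i m_i\ge m$ and
$\sum_i s_i\le s$.
\end{definition}

By the Cauchy--Schwarz inequality, these conditions force $s_i\ge m_i^2$ and
$ns\ge m^2$, respectively.

\begin{definition}\label{def:Y}
For a point $P=(m,s)$ of the convex set
$\Omega:=\{(m,s)\colon m>0,\ s\ge m^2\}$, let $Y^P=Y^{m,s}$ equal $s/m$ with
probability $m^2/s$ and $0$ otherwise. Thus $\E Y^P=m$ and $\E(Y^P)^2=s$.
Also put $Y^{0,s}:=0$. R.v.'s of this kind that appear in the same sum are
taken to be independent. Finally, $\Sigma_{n;m,s}$ is the sum of $n$
independent copies of $Y^{m/n,s/n}$, that is, $s/m$ times a binomial r.v.\
with parameters $n$ and $m^2/(ns)$.
\end{definition}

For $j\in\{2,3\}$, the class $\F_-^{1:j}$ consists of the functions
$f(z)=g(-z)$ on $\R$ such that $g$ is $j-1$ times differentiable, $g^{(j-1)}$
has a right-continuous right derivative $g^{(j)}$, and $g,g',\dots,g^{(j)}$
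are all nondecreasing. One has $\F_-^{1:3}\subset\F_-^{1:2}$. The class
$\F_-^{1:j}$ contains the decreasing exponentials and the functions
\[
 f_{w,j}(z):=(w-z)_+^j\qquad(w\in\R),
\]
where $z_+:=\max(z,0)$.

\begin{theorem}\label{th}
Let $X_1,\dots,X_n$ be nonnegative r.v.'s.
\begin{enumerate}[(I)]
\item Under the $(\m,\s)$-condition, for all $f\in\F_-^{1:2}$,
\begin{equation}\label{eq:I}
 \E f(S_n)\le\E f\big(Y^{m_1,s_1}+\dots+Y^{m_n,s_n}\big).
\end{equation}
\item Under the $(m,s)$-condition, for all $f\in\F_-^{1:3}$,
\begin{equation}\label{eq:bin}
 \E f(S_n)\le\E f(\Sigma_{n;m,s}),
\end{equation}
and, for all $f\in\F_-^{1:2}$,
\begin{align}
 \E f(\Sigma_{n;m,s})&\le\E f\big(\tfrac sm\Pi_{m^2/s}\big),\label{eq:bin-poi}\\
 \E f(S_n)&\le\E f\big(\tfrac sm\Pi_{m^2/s}\big),\label{eq:poi}\\
 \E f\big(\tfrac sm\Pi_{m^2/s}\big)&\le\E f\big(m+Z\sqrt s\,\big).\label{eq:norm}
\end{align}
\end{enumerate}
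All these expectations exist in $(-\infty,\infty]$.
\end{theorem}

This contains the main result of \cite{left} (Theorem~2.4 of the arXiv
version). In particular, the bound $\E f(S_n)\le\E f(m+Z\sqrt s\,)$ for
$f\in\F_-^{1:2}$ follows from \eqref{eq:poi} and \eqref{eq:norm}.
Inequalities \eqref{eq:bin-poi} and \eqref{eq:poi} were obtained in
\cite{left} only for the smaller class $\F_-^{1:3}$.

\begin{remark}
The binomial bound \eqref{eq:bin} does not extend to $\F_-^{1:2}$, a fact
recorded in a comment in the arXiv source file of \cite{left}. For an example,
take $n=2$ and $X_1=2$, and let $X_2$ equal $3$ with probability $\frac89$ and
$0$ otherwise. Then $m=\frac{14}3$, $s=12$, and
\[
 \E(3-S_2)_+^2=\tfrac19>\tfrac{35}{324}=\E(3-\Sigma_{2;m,s})_+^2 .
\]
\end{remark}

Put $P_j(\eta;x):=\inf_{w>x}\E(w-\eta)_+^j/(w-x)^j$. Markov's inequality turns
Theorem~\ref{th} into tail bounds.

\begin{corollary}
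For nonnegative $X_1,\dots,X_n$ satisfying the $(m,s)$-condition and all real $x$,
\begin{gather*}
 \P(S_n\le x)\le P_3(\Sigma_{n;m,s};x),\\
 \P(S_n\le x)\le P_2\big(\tfrac sm\Pi_{m^2/s};x\big)\le P_2\big(m+Z\sqrt s;x\big).
\end{gather*}
\end{corollary}

The Poisson tail bound in \cite{left} has $P_3$ in place of $P_2$. One always
has $P_2\le P_3$, because $f_{w,3}=3\int_{-\infty}^w f_{u,2}\,\dd u$.

Some ingredients of the proof are borrowed. From \cite{left} come the reduction
to the functions $f_{w,j}$, the proof of part (I) by a quadratic majorant, and
the statement of Lemma~\ref{lem}, which is the inequality checked there by
computer. The representation \eqref{eq:rep} is of the type studied by
Williamson \cite{williamson} and Pinelis \cite{cones}. Identity
\eqref{eq:pairs} is a vector form of the usual argument for the
Schur--Ostrowski criterion \cite{marsh-ol}. The comparison \eqref{eq:ber-poi}
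of Bernoulli and Poisson laws is classical. All of these are proved below.
What is new is the proof of Lemma~\ref{lem}, together with the route to
\eqref{eq:poi} and \eqref{eq:norm}.

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{th}]
We first reduce everything to the functions $f_{w,j}$. Let $f\in\F_-^{1:j}$ and
$g(z):=f(-z)$. The functions $g',\dots,g^{(j)}$ are nonnegative and
nondecreasing. Hence $g'$ has a finite limit $\beta\ge0$ at $-\infty$, and
$g'',\dots,g^{(j)}$ vanish at $-\infty$. Integrating the measure $\dd g^{(j)}$
repeatedly from $-\infty$ up to the level of $g'$, and then once from $0$, we get
\begin{equation}\label{eq:rep}
 f(z)=f(0)-\beta z+\int_\R\big[f_{w,j}(z)-f_{w,j}(0)\big]\,\mu(\dd w),
\end{equation}
where $\mu\ge0$ is the reflection of $\dd g^{(j)}/j!$. The integrand is
nonnegative for $z\le0$. For $z>0$ it is nonpositive, and the integral is at
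least $f'(0)z$, by the convexity of $f$. So, if $z$ is replaced by an integrable
r.v., the expectation exists in $(-\infty,\infty]$ and may be taken under the
integral sign. In each of \eqref{eq:I}--\eqref{eq:norm}, both r.v.'s are
integrable and the one on the left has a mean at least as large as the one on
the right. It therefore suffices to prove \eqref{eq:bin} for $f=f_{w,3}$ and
the other inequalities for $f=f_{w,2}$. Both functions are continuous, and
bounded on $[0,\infty)$.

\medskip\noindent\textbf{(I)}\quad
For $u\in\R$ and $a>0$, consider the quadratic polynomial
\[
 Q_{u,a}(z):=u_+^2\Big(1-\frac z{\max(u,a)}\Big)^2 .
\]
It equals $(u-z)^2$ if $u\ge a$, and $(u_+-u_+z/a)^2$ if $u\le a$. In either case,
\begin{equation}\label{eq:Q}
 Q_{u,a}\ge f_{u,2}\ \text{ on }[0,\infty),\qquad
 Q_{u,a}=f_{u,2}\ \text{ on }\{0,a\},\qquad
 Q_{u,a}'(a)=f_{u,2}'(a).
\end{equation}
Take $Y_i:=Y^{m_i,s_i}$ independent of each other and of $\A_n$. Fix $i$ with
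$m_i>0$ and put $a:=s_i/m_i$. In $Q_{u,a}$, the coefficient of $z$ is
nonpositive and that of $z^2$ is nonnegative. Hence
\[
 \E\big(f_{u,2}(X_i)\big|\A_{i-1}\big)\le\E\big(Q_{u,a}(X_i)\big|\A_{i-1}\big)
 \le\E Q_{u,a}(Y_i)=\E f_{u,2}(Y_i).
\]
If $m_i=0$, the inequality between the outer terms is trivial, since
$X_i\ge0=Y_i$. Use it with $u=w-\sum_{k<i}X_k-\sum_{k>i}Y_k$, conditionally on
$\A_{i-1}$ and $Y_{i+1},\dots,Y_n$. This lets us replace $X_n,\dots,X_1$ by
$Y_n,\dots,Y_1$, one at a time, without decreasing $\E f_{w,2}$ of the sum.
Thus \eqref{eq:I} holds.

\medskip\noindent\textbf{(II)}\quad
Decreasing the $m_i$'s and increasing the $s_i$'s, we may assume that
$\sum_i m_i=m$ and $\sum_i s_i=s$.

\smallskip\noindent\emph{The binomial bound.}
We need the following lemma, whose proof closes this section.

\begin{lemma}\label{lem}
For $P_1,P_2\in\Omega$, $w\in\R$, and $j\in\{2,3\}$, let
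\[
 D_j(w):=\frac{\dd}{\dd t}\Big|_{t=0+}
 \E f_{w,j}\big(Y^{P_1+t(P_2-P_1)}+Y^{P_2+t(P_1-P_2)}\big).
\]
Then $D_3(w)\ge0$.
\end{lemma}

Let $F(P_1,\dots,P_n):=\E f_{w,3}(Y^{P_1}+\dots+Y^{P_n})$. Written out as a
sum of $2^n$ terms, $F$ is a $C^1$ function on $(0,\infty)^{2n}$. Put
\[
 P_i(t):=(1-t)(m_i,s_i)+t\big(\tfrac mn,\tfrac sn\big),\qquad
 H(t):=F\big(P_1(t),\dots,P_n(t)\big).
\]
For $0<t<1$ we have $P_i(t)\in\Omega$ and
$n(1-t)P_i'(t)=\sum_k\big(P_k(t)-P_i(t)\big)$. So, with $\nabla_i$ denoting the
gradient in $P_i$,
\begin{equation}\label{eq:pairs}
 n(1-t)H'(t)=\sum_{i<k}\big(P_k(t)-P_i(t)\big)\cdot(\nabla_iF-\nabla_kF).
\end{equation}
Conditioning on the sum $V$ of the other $n-2$ r.v.'s shows that the $(i,k)$
term equals $\E D_3(w-V)$, where $D_3$ is formed from the pair $P_i(t),P_k(t)$.
By Lemma~\ref{lem}, $H'\ge0$ on $(0,1)$. Also, $H$ is continuous on $[0,1]$.
This is true at $t=0$ even if some $m_i$ vanishes, because then
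$\P(Y^{P_i(t)}\ne0)\le tm^2/(ns)$. Now part (I) gives
$\E f_{w,3}(S_n)\le H(0)\le H(1)$, which is \eqref{eq:bin}.

\smallskip\noindent\emph{The Poisson bound.}
From here on, $f=f_{w,2}$. By convexity,
$f(z+ak)\ge f(z)+k[f(z+a)-f(z)]$ for $k=0,1,2,\dots$. Substituting $\Pi_p$ for
$k$ and taking expectations, we obtain
\begin{equation}\label{eq:ber-poi}
 (1-p)f(z)+pf(z+a)\le\E f(z+a\Pi_p).
\end{equation}
So the expectation of $f$ of a sum does not decrease when an independent
summand $Y^{m_i,s_i}$ with $m_i>0$ is replaced by
$\frac{s_i}{m_i}\Pi_{m_i^2/s_i}$. Doing this to each summand of
$\Sigma_{n;m,s}$ proves \eqref{eq:bin-poi}. Doing it in \eqref{eq:I} gives
$\E f(S_n)\le\E f(T)$, where $T$ is a linear combination of independent
Poisson r.v.'s with positive coefficients, with mean $m$ and variance at most $s$.

Hence \eqref{eq:poi} follows from this claim: \emph{every nonnegative
infinitely divisible r.v.\ $T$ with mean $m>0$ and variance at most $s$ satisfies}
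\begin{equation}\label{eq:id}
 \E f_{w,2}(T)\le\E f_{w,2}\big(\tfrac sm\Pi_{m^2/s}\big)\qquad(w\in\R).
\end{equation}
Indeed, $T$ is distributed as a sum of $N$ independent nonnegative r.v.'s, each
with mean $m/N$ and second moment at most $\sigma_N/N$, where
$\sigma_N:=s+m^2/N$. By \eqref{eq:I} and \eqref{eq:bin-poi}, inequality
\eqref{eq:id} holds with $\sigma_N$ in place of $s$. Now let $N\to\infty$.

\smallskip\noindent\emph{The normal bound.}
For $K>0$, apply \eqref{eq:id} to $T=K+\frac sm\Pi_{m^2/s}$, with $m+K$ and
$w+K$ in place of $m$ and $w$. With $\lambda:=(m+K)^2/s$, the result reads
\[
 \E f_{w,2}\big(\tfrac sm\Pi_{m^2/s}\big)
 \le\E f_{w,2}\Big(m+\sqrt s\,\frac{\Pi_\lambda-\lambda}{\sqrt\lambda}\Big).
\]
As $K\to\infty$, the r.v.\ $(\Pi_\lambda-\lambda)/\sqrt\lambda$ tends to $Z$ in
distribution, and its fourth moment $3+1/\lambda$ stays bounded. So the
right-hand side tends to $\E f_{w,2}(m+Z\sqrt s\,)$, and \eqref{eq:norm} follows.
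\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem}]
Write $P_1=(m_1,s_1)=(pa,pa^2)$ and $P_2=(m_2,s_2)=(qb,qb^2)$, so that
$Y^{P_1}$ equals $a$ with probability $p$, and $Y^{P_2}$ equals $b$ with
probability $q$. By symmetry, assume that $a\ge b$. Put
\[
 c:=a-b,\qquad r:=p-q,\qquad P(t):=P_1+t(P_2-P_1).
\]
By the chain rule, $D_j(w)$ is a linear combination of the values of $f_{w,j}$
and $f_{w,j}'$ at $0,b,a,a+b$, with coefficients that do not depend on $w$ or
$j$. Therefore $D_3(w)=0$ for $w\le0$, and $D_3(w)=3\int_0^wD_2(u)\,\dd u$ for
$w>0$. We shall show that
\begin{equation}\label{eq:key}
 D_2(u)\ge
 \begin{cases}
  r^2u^2&\text{if }0<u\le b,\\
  -r^2(a+b-u)^2&\text{if }a<u\le a+b,\\
  0&\text{for all other }u>0.
 \end{cases}
\end{equation}
This is enough: the first bound integrates to $r^2b^3/3$ over $(0,b]$, and the
second to $-r^2b^3/3$ over the later interval $(a,a+b]$.

Let first $u>a+b$. For small $t$, the positive part may then be dropped, and the
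expectation defining $D_2(u)$ equals
\[
 (u-m_1-m_2)^2+s_1+s_2-\big(m_1+t(m_2-m_1)\big)^2-\big(m_2+t(m_1-m_2)\big)^2 .
\]
So $D_2(u)=2(m_1-m_2)^2\ge0$.

Let now $0<u\le a+b$, and put $x:=(u-a)_+$ and $y:=(u-b)_+$. By the chain rule,
$D_2(u)$ is the sum of two contributions, one from moving each of the two
points. The first is the derivative at $t=0$ of $\E h(Y^{P(t)})$, where
$h:=(1-q)f_{u,2}+qf_{u-b,2}$. Compare $h$ with the quadratic polynomial
\[
 Q:=(1-q)Q_{u,a}+qQ_{u-b,a}.
\]
By \eqref{eq:Q}, $h-Q$ vanishes at $0$, and it vanishes with its derivative at
$a$. So $\E(h-Q)(Y^{P(t)})=o(t)$. On the other hand, $\E Q(Y^{P(t)})$ is affine
in $t$. Thus the first contribution equals
\[
 \E Q(Y^{P_2})-\E Q(Y^{P_1})=r\,h(0)-p\,h(a)+q\,Q(b).
\]
Since $u-b\le a$ and $Q_{u,a}(b)\ge f_{u,2}(b)=y^2$, we have
\[
 h(0)=(1-q)u^2+qy^2,\qquad h(a)=(1-q)x^2,\qquad Q(b)\ge(1-q)y^2+qy^2c^2/a^2 .
\]
Hence the first contribution is at least
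\[
 r(1-q)u^2+q(1-q+r)y^2-p(1-q)x^2+(cqy/a)^2 .
\]
In the same way, the second is at least
\[
 -r(1-p)u^2+p(1-p-r)x^2-q(1-p)y^2+(cpx/b)^2 .
\]
Adding these, we get
\[
 D_2(u)\ge R:=r^2u^2+2r(qy^2-px^2)+(cpx/b)^2+(cqy/a)^2 .
\]

If $u\le a$, then $x=0$ and $c/a=1-b/a\ge(1-b/u)_+=y/u$. So
\[
 R\ge(ru+qy^2/u)^2,
\]
which is nonnegative, and equals $r^2u^2$ when $u\le b$.

If $a<u\le a+b$, then $x=u-a$, $y=u-b$, and $c=y-x$. So
\[
 c(px+qy)=qy^2-px^2+rxy,\qquad a^2+b^2+2xy=u^2+(a+b-u)^2 .
\]
These two identities give
\[
 R=(rb+cpx/b)^2+(ra+cqy/a)^2-r^2(a+b-u)^2 .
\]
This proves \eqref{eq:key}, and with it the lemma.
\end{proof}

\begin{thebibliography}{11}

\bibitem{bennett}
{\sc Bennett, G.}
Probability inequalities for the sum of independent random variables.
{\em J. Amer. Statist. Assoc. 57} (1962), 33--45.

\bibitem{bentkus}
{\sc Bentkus, V.}
On Hoeffding's inequalities.
{\em Ann. Probab. 32} (2004), 1650--1673.

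\bibitem{eaton}
{\sc Eaton, M.~L.}
A probability inequality for linear combinations of bounded random variables.
{\em Ann. Statist. 2} (1974), 609--613.

\bibitem{hoeff}
{\sc Hoeffding, W.}
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc. 58} (1963), 13--30.

\bibitem{marsh-ol}
{\sc Marshall, A.~W., and Olkin, I.}
{\em Inequalities: Theory of Majorization and Its Applications}.
Academic Press, New York, 1979.

\bibitem{maurer}
{\sc Maurer, A.}
A bound on the deviation probability for sums of non-negative random variables.
{\em J. Inequal. Pure Appl. Math. 4} (2003), Article 15.

\bibitem{pin98}
{\sc Pinelis, I.}
Optimal tail comparison based on comparison of moments.
In {\em High Dimensional Probability (Oberwolfach, 1996)}, vol.~43 of
{\em Progr. Probab.}, Birkh\"auser, Basel, 1998, pp.~297--314.

\bibitem{cones}
{\sc Pinelis, I.}
Convex cones of generalized multiply monotone functions and the dual cones.
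arXiv:1501.06599 (2015).

\bibitem{left}
{\sc Pinelis, I.}
Optimal binomial, Poisson, and normal left-tail domination for sums of
nonnegative random variables.
{\em Electron. J. Probab. 21} (2016), doi:10.1214/16-EJP4474; arXiv:1503.06482.

\bibitem{pin-utev}
{\sc Pinelis, I.~F., and Utev, S.~A.}
Sharp exponential estimates for sums of independent random variables.
{\em Theory Probab. Appl. 34} (1989), 340--346.

\bibitem{williamson}
{\sc Williamson, R.~E.}
Multiply monotone functions and their Laplace transforms.
{\em Duke Math. J. 23} (1956), 189--207.

\end{thebibliography}

\end{document}
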